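\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\define}[1]{\textit{#1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}{\mathrm{IP}}
\newcommand{\aip}{\mathrm{AIP}}
\newcommand{\fs}{\mathrm{FS}}
\newcommand{\fu}{\mathrm{FU}}
\newcommand{\lp}{\mathrm{L}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Large polynomial intersections along IP sets in countable fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

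\begin{document}

\begin{abstract}
We show that the sets of strong recurrence times of a polynomial over a countably infinite field are all $\ip^*$ if and only if the field is a number field or the polynomial is additive.
Bergelson and Robertson had obtained this property up to a set of zero density.
The positive part rests on a projection theorem for VIP systems under the optimal rank hypothesis, which answers a question of De and Saikh.
\end{abstract}

\maketitle

\section{Introduction}

Fix a countably infinite field $F$, a finite-dimensional vector space $W$ over $F$ and a polynomial $\phi : F^n \to W$.
Polynomial maps in this paper always have zero constant term.
A measure preserving action $T$ of $W$ on a probability space $(X,\mathscr{B},\mu)$, a set $B \in \mathscr{B}$ and a number $\epsilon > 0$ together determine a set
\begin{equation}
\label{eqn:returns}
\{ u \in F^n : \mu(B \cap T^{\phi(u)}B) > \mu(B)^2 - \epsilon \}
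\end{equation}
of strong recurrence times.
We will prove that \eqref{eqn:returns} meets every IP set when $F$ is a number field, and that over any other field this is guaranteed only for additive $\phi$.
We use the following terminology.

\begin{definition}
For a finite or infinite sequence $x_1,x_2,\dots$ in an abelian group, and a finite, non-empty set $\alpha$ of indices, put $x_\alpha = \sum_{i \in \alpha} x_i$.
Let $\fs(x_1,x_2,\dots)$ be the set of all the $x_\alpha$.
It is called an \define{IP set} when the sequence is infinite and an \define{$\ip_r$ set} when the sequence has length $r$.
A set meeting every IP set is \define{$\ip^*$}, and one meeting every $\ip_r$ set is \define{$\ip^*_r$}.
A set has \define{zero Banach density} if its density along every F\o{}lner sequence is zero.
Deleting such a set from an $\ip^*_r$ set leaves an \define{$\aip^*_r$} set.
\end{definition}

Our starting point is the following theorem of Bergelson and Robertson, which strengthened earlier work of McCutcheon and Windsor \cite{MW}.

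\begin{theorem}[{\cite[Theorem~1.2]{BR}}]
\label{thm:br}
Every set of the form \eqref{eqn:returns} is $\aip^*_r$ for some $r \in \N$.
\end{theorem}

An IP set can have zero Banach density, and Theorem~\ref{thm:br} says nothing about recurrence along such a set.
Our main result decides, for every $F$ and every $\phi$, whether the exceptional set is needed.
Call $\phi$ \define{additive} if $\phi(u+v) = \phi(u) + \phi(v)$ for all $u,v \in F^n$.

\begin{theorem}
\label{thm:main}
Let $F$ be a countably infinite field, let $W$ be a finite-dimensional vector space over $F$ and let $\phi : F^n \to W$ be a polynomial.
\begin{enumerate}
\item[(a)] All sets of the form \eqref{eqn:returns} are $\ip^*$ if and only if $F$ is a finite extension of $\Q$ or $\phi$ is additive.
\item[(b)] Each set of the form \eqref{eqn:returns} is $\ip^*_r$ for some $r$ if and only if $\phi$ is additive.
\end{enumerate}
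\end{theorem}

The additive case is classical, and part (b) follows quickly from part (a) and a theorem of Zelada \cite{Z24} about $\Z$.
The substance is in (a), whose positive half appears to be new even for $F = \Q$ and $\phi(u) = u^2$.

Over $\Z$ the $\ip^*$ property is due to Bergelson, Furstenberg and McCutcheon \cite{BFM}; see also \cite{BHM}.
Their method shows that certain weak limits of unitary operators are orthogonal projections, and it requires the discrete derivatives of the polynomial to lie in a finitely generated group.
De and Saikh \cite{DS} recently allowed this group to be \define{minimax}, meaning that it has a finite series with cyclic or quasicyclic factors.
That covers rings such as $\Z[1/m]$, but no infinite field has a minimax additive group.

Say that an abelian group has \define{finite ranks} if it contains neither $\bigoplus_\N \Z$ nor, for any prime $\ell$, the group $\bigoplus_\N \Z/\ell\Z$.
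De and Saikh show by examples that a group must have finite ranks if it is to force strong recurrence.
They leave open whether $\Q$, $\Q/\Z$ and $\bigoplus_\ell \Z/\ell\Z$ do so \cite[Section~1.5 and Question~7.1]{DS}.
We prove that their necessary condition is sufficient.
VIP groups and admissible ultrafilters are defined in Section~\ref{sec:vip}.

\begin{theorem}
\label{thm:projection}
Let $U$ be a unitary representation of an abelian group $G$, and let $\Gamma$ be a VIP group in $G$ that has finite ranks.
For every $v \in \Gamma$ the weak limit of $U^{v(\alpha)}$ along any admissible ultrafilter is an orthogonal projection.
\end{theorem}

The proof follows the induction on degree in \cite{BFM}.
It also uses two devices from \cite{DS}: the limits of lower degree are encoded as a random subgroup, and the induction hypothesis is applied to a representation on the quotients by that subgroup.
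The new ingredient is an $\ell$-adic compactness argument, which gives a zero-one law for random subgroups and takes the place of the chain conditions in those papers.

For the negative half of (a) we construct an IP set along which $\mu(B \cap T^{\phi(u)}B)$ is at most $\mu(B)^3$.
Failures of strong recurrence for specially built polynomial maps of infinitely generated groups were discovered by Zelada \cite{Z26}, and further examples are in \cite{DS}.
What we add is that such a failure occurs inside every non-additive polynomial over every infinite field other than a number field.
We do not decide whether, over those fields, the times at which the intersection is merely positive form an $\ip^*$ set.
That would follow from the density polynomial Hales--Jewett conjecture; see \cite{Z26}.

Section~\ref{sec:vip} collects facts about VIP systems and Section~\ref{sec:random} contains the zero-one law.
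Theorems~\ref{thm:projection} and \ref{thm:main} are proved in Sections~\ref{sec:projection} and \ref{sec:main} respectively.
In Section~\ref{sec:multiplicative} we show that, over every field, the exceptional set can be removed from the multiplicative result of \cite{BR}.

\section{VIP systems}
\label{sec:vip}

Denote by $\mathscr{F}$ the semigroup of finite, non-empty subsets of $\N$ under union.
A \define{tail} is a set of the form $\{ \alpha \in \mathscr{F} : \min \alpha > N \}$.
A \define{system} in an abelian group $G$ is a map $v : \mathscr{F} \to G$, two such maps being identified when they agree on a tail.
Its derivative at $\alpha \in \mathscr{F}$ is the system
\begin{equation*}
(D_\alpha v)(\beta) = v(\alpha \cup \beta) - v(\alpha) - v(\beta).
\end{equation*}
Two representatives of $v$ give the same system $D_\alpha v$ for all $\alpha$ in a tail, so the following variant of the definitions in \cite{BFM,ZK} makes sense.

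\begin{definition}
The only system of \define{degree at most $0$} is the zero system.
For $d \ge 1$, a system $v$ has \define{degree at most $d$} if $D_\alpha v$ has degree at most $d-1$ for all $\alpha$ in some tail.
A \define{VIP system} is a system of degree at most $d$ for some $d$.
A \define{VIP group} in $G$, of degree at most $d$, is a group $\Gamma$ of systems of degree at most $d$ such that, for each $v \in \Gamma$, one has $D_\alpha v \in \Gamma$ for all $\alpha$ in some tail.
\end{definition}

The derived group of a VIP system, as defined in \cite{DS}, is a VIP group.
The case relevant to fields is the following one.

\begin{example}
\label{ex:polys}
Fix a sequence $x_1,x_2,\dots$ in $F^n$ and let $\Gamma$ consist of the systems $\alpha \mapsto \psi(x_\alpha)$, where $\psi : F^n \to W$ ranges over the polynomials of degree at most $d$.
When $\min \beta > \max \alpha$, the derivative at $\alpha$ of such a system takes the value $\psi(x_\alpha + x_\beta) - \psi(x_\alpha) - \psi(x_\beta)$ at $\beta$.
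This is a polynomial of lower degree in $x_\beta$, so $\Gamma$ is a VIP group.
If $F$ is a number field then $\Gamma$ is a finite-dimensional vector space over $\Q$, and so has finite ranks.
\end{example}

The derivatives of a system can be assembled into a system of lower degree.

\begin{lemma}[cf.\ {\cite[Lemma~2.3]{DS}}]
\label{lem:derived}
Let $\Gamma$ be a VIP group of degree at most $d \ge 1$ and let $\Gamma'$ consist of its members of degree at most $d-1$.
Then $\Gamma'$ is a VIP group.
The formula $(\partial v)(\alpha) = D_\alpha v$ defines a homomorphism $\partial$ from $\Gamma$ onto a VIP group in $\Gamma'$ of degree at most $d-1$.
\end{lemma}
\begin{proof}
The first assertion is immediate.
For $v \in \Gamma$ we have $D_\alpha v \in \Gamma'$ on a tail, so $\partial v$ is a system in $\Gamma'$, and it depends additively on $v$.
Expanding both sides verifies that $D_{\alpha \cup \beta} v - D_\alpha v - D_\beta v = D_\beta D_\alpha v$.
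Hence $D_\alpha (\partial v) = \partial (D_\alpha v)$ for all $\alpha$ in a tail, and $\partial \Gamma$ is closed under derivatives.
Since $\partial$ annihilates systems of degree at most $1$, the same identity shows by induction that $\partial$ lowers the degree.
\end{proof}

Call an ultrafilter $\mathsf{p}$ on $\mathscr{F}$ \define{admissible} if it contains every tail and is idempotent, that is,
\begin{equation*}
A \in \mathsf{p} \iff \{ \alpha : \{ \beta : \alpha \cup \beta \in A \} \in \mathsf{p} \} \in \mathsf{p}
\end{equation*}
for all $A \subset \mathscr{F}$.
An \define{$\fu$ set} is the set of finite unions of a sequence $\alpha_1,\alpha_2,\dots$ in $\mathscr{F}$ with $\max \alpha_i < \min \alpha_{i+1}$.
The ultrafilters containing a given $\fu$ set and every tail form a non-empty compact semigroup, so by Ellis's theorem every $\fu$ set belongs to an admissible ultrafilter; see \cite{HS}.

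Until the end of Section~\ref{sec:projection} we fix an admissible $\mathsf{p}$.
All limits over $\mathscr{F}$ are taken along $\mathsf{p}$, and ``for most $\alpha$'' means for all $\alpha$ in a member of $\mathsf{p}$.
In a compact Hausdorff space idempotence gives $\lim_\alpha y_\alpha = \lim_\alpha \lim_\beta y_{\alpha \cup \beta}$.
We need two standard consequences of idempotence, the second being a van der Corput lemma (cf.\ \cite{BFM}).

\begin{lemma}
\label{lem:zero}
If a VIP system $w$ in a Hausdorff topological abelian group has a limit, then the limit is zero.
\end{lemma}
\begin{proof}
Let $w$ have degree at most $d$ and limit $a$, and let $O$ be a neighborhood of $a$.
For most $\alpha_1$, for most $\alpha_2$, and so on up to $\alpha_{d+1}$, we have
\begin{equation*}
0 = (D_{\alpha_d} \cdots D_{\alpha_1} w)(\alpha_{d+1}) = \sum_{\emptyset \ne S \subset \{1,\dots,d+1\}} (-1)^{d+1-|S|} \, w \Big( \bigcup_{i \in S} \alpha_i \Big)
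\end{equation*}
and, by idempotence, every value of $w$ in the sum lies in $O$.
The signs add up to $(-1)^d$ and $O$ is arbitrary, so $a = 0$.
\end{proof}

\begin{lemma}
\label{lem:vdc}
Let $f_\alpha$ be vectors of norm at most $1$ in a Hilbert space.
If $\lim_\alpha \lim_\beta \langle f_{\alpha \cup \beta}, f_\beta \rangle = 0$ then $\lim_\alpha f_\alpha = 0$ weakly.
\end{lemma}
\begin{proof}
For each $k$ the weak limit $f$ equals
\begin{equation*}
\lim_{\alpha_1} \cdots \lim_{\alpha_k} \frac{1}{k} \sum_{i=1}^k f_{\alpha_i \cup \cdots \cup \alpha_k}.
\end{equation*}
Expand the squared norm of the average.
By idempotence and the hypothesis, each off-diagonal term has iterated limit zero.
The norm is weakly lower semicontinuous, so $\|f\|^2 \le 1/k$.
\end{proof}

\section{Random subgroups}
\label{sec:random}

By the structure theory of divisible groups (see \cite{Fu}), an abelian group has finite ranks exactly when it embeds in a group
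\begin{equation}
\label{eqn:hull}
\Q^a \oplus \bigoplus_{\ell \text{ prime}} \Z(\ell^\infty)^{b_\ell}
\end{equation}
with $a$ and every $b_\ell$ finite.
Such groups are countable, and their subgroups and quotients again have finite ranks.

Let $(\Omega,\sigma)$ be a finite measure space.
A \define{random subgroup} of a countable abelian group $\Gamma$ is a family $(H_\omega)_{\omega \in \Omega}$ of subgroups such that $\{ \omega : \gamma \in H_\omega \}$ is measurable for each $\gamma \in \Gamma$.
A statement about $\alpha$ and $\omega$ holds \define{with high probability} if the measure of the set of $\omega$ for which it fails tends to zero along $\mathsf{p}$.
The next proposition is the step at which the rank hypothesis is essential.

\begin{proposition}
\label{prop:divide}
Let $\Gamma$ have finite ranks, let $w$ be a VIP system in $\Gamma$, let $H_\omega$ be a random subgroup of $\Gamma$ and let $m \in \N$.
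If $m w(\alpha) \in H_\omega$ with high probability, then $w(\alpha) \in H_\omega$ with high probability.
\end{proposition}
\begin{proof}
Integer multiples of $w$ are VIP systems, so we may remove the prime factors of $m$ one at a time and assume that $m = \ell$ is prime.
It then suffices to show that, with high probability,
\begin{equation}
\label{eqn:coprime}
c\, w(\alpha) \in H_\omega \text{ for some integer } c \text{ prime to } \ell.
\end{equation}

We begin by moving the problem to an $\ell$-adic vector space.
Enlarge $\Gamma$ to a group of the form \eqref{eqn:hull}.
Statement \eqref{eqn:coprime} is unaffected by passing to the quotient by the elements of finite order prime to $\ell$.
Writing $\Z_{(\ell)} = \Q \cap \Z_\ell$ we have $\Z(\ell^\infty) \cong \Q/\Z_{(\ell)}$, so we may assume that
\begin{equation*}
\Gamma = \Q^k / K, \qquad K = \{0\}^a \times \Z_{(\ell)}^b, \qquad k = a + b.
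\end{equation*}
Regard $H_\omega$ as a subgroup of $\Q^k$ containing $K$, and choose any lift $y_\alpha \in \Q^k$ of $w(\alpha)$.

Let $M_\omega$ be the $\Z_\ell$-submodule of $\Q_\ell^k$ generated by $H_\omega$.
Any $\Z_\ell$-submodule of a finite-dimensional vector space over $\Q_\ell$ contains a basis of its linear span, so it is open in that span and therefore closed.
As $H_\omega$ is dense in $M_\omega$, the distance from a given vector to $M_\omega$ is a measurable function of $\omega$.
We know that $\ell y_\alpha \in M_\omega$ with high probability, and we claim that $y_\alpha \in M_\omega$ with high probability.

The claim implies \eqref{eqn:coprime}.
Indeed, if $y_\alpha \in M_\omega$ then $y_\alpha$ is a $\Z_\ell$-linear combination of a $\Z$-basis of some finitely generated subgroup of $H_\omega$.
That basis extends to a basis of $\Q^k$, so the coefficients are rational.
They therefore lie in $\Z_{(\ell)}$, and we can take $c$ to be their least common denominator.

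To prove the claim, let $L \subset \Q_\ell^k$ have maximal dimension among the linear subspaces contained in almost every $M_\omega$.
Discard a null set so that $L \subset M_\omega$ for all $\omega$.
Membership in $M_\omega$ can be tested in $E = \Q_\ell^k/L$, and from now on $y_\alpha$ and $M_\omega$ denote the images in $E$.
Give $E$ the maximum norm with respect to some basis.

Suppose that $\lim_\alpha \|y_\alpha\| = \infty$.
For most $\alpha$ we can choose $c_\alpha \in \Q_\ell$ with $\|c_\alpha y_\alpha\| = 1$.
Then $\lim_\alpha c_\alpha = 0$, and by compactness $c_\alpha y_\alpha$ converges to a unit vector $z$.
Fix $j \in \N$.
For most $\alpha$ the vector $\ell^{-j} c_\alpha y_\alpha$ is a $\Z_\ell$-multiple of $\ell y_\alpha$, so it lies in $M_\omega$ with high probability.
Thus, for every $\eta > 0$,
\begin{equation*}
\sigma \{ \omega : \operatorname{dist}(\ell^{-j} z, M_\omega) > \eta \} \le \lim_\alpha \sigma \{ \omega : \ell^{-j} c_\alpha y_\alpha \notin M_\omega \} = 0.
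\end{equation*}
Since $M_\omega$ is closed, almost every $M_\omega$ contains $\ell^{-j} z$ for all $j$, and hence contains the line $\Q_\ell z$.
This contradicts the choice of $L$.

So $y_\alpha$ stays in a compact set for most $\alpha$ and has a limit $y \in E$.
Let $K'$ be the image in $E$ of $\{0\}^a \times \Z_\ell^b$.
It is a compact subgroup contained in every $M_\omega$.
The system $\alpha \mapsto y_\alpha + K'$ in $E/K'$ is a homomorphic image of $w$, so Lemma~\ref{lem:zero} gives $y \in K'$.
In particular $y \in M_\omega$ for every $\omega$.

Let $\Omega_j$ be the set of $\omega$ with the following property: for all $\alpha \in \mathscr{F}$, if $\|y_\alpha - y\| < 1/j$ and $\ell y_\alpha \in M_\omega$ then $y_\alpha \in M_\omega$.
These sets are measurable, and they increase to $\Omega$ because $M_\omega$ contains $y$ and is open in its linear span.
For each $j$ we have $\lim_\alpha \sigma \{ \omega : y_\alpha \notin M_\omega \} \le \sigma(\Omega \setminus \Omega_j)$.
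Letting $j \to \infty$ proves the claim.
\end{proof}

We now deduce the zero-one law.
The representation in its proof is the one used in \cite[Section~4.3]{DS}.

\begin{proposition}
\label{prop:zeroOne}
Let $\Gamma$ have finite ranks and let $w$ be a VIP system in $\Gamma$.
Suppose that the weak limit $\lim_\alpha V^{w(\alpha)}$ is an orthogonal projection for every unitary representation $V$ of $\Gamma$.
Then for every random subgroup $H_\omega$ of $\Gamma$ the weak limit
\begin{equation*}
h = \lim_\alpha 1_{\{ \omega \,:\, w(\alpha) \in H_\omega \}}
\end{equation*}
in $\lp^2(\Omega,\sigma)$ is the indicator function of a set.
\end{proposition}
\begin{proof}
Let $\mathscr{K}$ be the space of measurable functions $f : \Omega \times \Gamma \to \mathbb{C}$ such that $f_\omega = f(\omega,\cdot)$ is constant on the cosets of $H_\omega$ and
\begin{equation*}
\|f\|^2 = \int \sum_{s \in \Gamma/H_\omega} |f_\omega(s)|^2 \dd\sigma(\omega) < \infty.
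\end{equation*}
Enumerating $\Gamma$ and selecting the first element of each coset identifies $\mathscr{K}$ with the $\lp^2$ space of a measurable subset of $\Omega \times \Gamma$.
Translation in the second variable is a unitary representation $V$ of $\Gamma$ on $\mathscr{K}$.

Put $P = \lim_\alpha V^{w(\alpha)}$, define $e \in \mathscr{K}$ by $e_\omega = 1_{H_\omega}$, and let $f = Pe$.
For measurable $A \subset \Omega$ we have
\begin{equation*}
\int_A f_\omega(0) \dd\sigma = \lim_\alpha \langle V^{w(\alpha)} e, 1_A e \rangle = \lim_\alpha \sigma \{ \omega \in A : w(\alpha) \in H_\omega \} = \int_A h \dd\sigma,
\end{equation*}
so we may take $h(\omega) = f_\omega(0)$.
Moreover $Pf = f$, which gives
\begin{equation}
\label{eqn:rigid}
\lim_\alpha \| V^{w(\alpha)} f - f \|^2 = 2\|f\|^2 - 2 \operatorname{Re} \langle Pf,f \rangle = 0.
\end{equation}

For almost every $\omega$ with $h(\omega) \ne 0$ the function $f_\omega$ is non-zero and square summable on $\Gamma/H_\omega$.
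Hence $|f_\omega|$ attains its maximum on a finite, non-empty set $S_\omega \subset \Gamma/H_\omega$ and is bounded away from that maximum elsewhere.
Let $\Omega_{m,j}$ be the measurable set of those $\omega$ for which $|S_\omega| = m$ and all other values of $|f_\omega|$ are at least $1/j$ below the maximum.
These sets cover $\{ h \ne 0 \}$ up to a null set.

Suppose that $\omega \in \Omega_{m,j}$ and that translation by $\gamma \in \Gamma$ moves $f_\omega$ by less than $1/j$ in norm.
Then $\gamma + S_\omega = S_\omega$, and summing the elements of each side gives $m \gamma \in H_\omega$.
By \eqref{eqn:rigid} and Chebyshev's inequality, $m w(\alpha) \in H_\omega$ with high probability on $\Omega_{m,j}$.
Proposition~\ref{prop:divide} now shows that $w(\alpha) \in H_\omega$ with high probability on $\Omega_{m,j}$, so $h = 1$ almost everywhere on that set.
\end{proof}

\section{Proof of Theorem~\ref{thm:projection}}
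\label{sec:projection}

\begin{proof}[Proof of Theorem~\ref{thm:projection}]
We induct on the degree $d$ of $\Gamma$, for all $G$ and $U$ at once.
The case $d = 0$ is trivial, so let $d \ge 1$.
By the spectral theorem and decomposition into cyclic subspaces, we may assume that $U^g$ is multiplication by $\omega \mapsto \omega(g)$ on $\lp^2(\Omega,\sigma)$, where $\Omega$ is the dual group of $G$ and $\sigma$ is a probability measure.
For $v \in \Gamma$ the operator $\lim_\alpha U^{v(\alpha)}$ is then multiplication by the weak limit $g_v$ of the functions $\omega \mapsto \omega(v(\alpha))$.
We must show that $g_v$ is an indicator function.

Let $\Gamma'$ and $\partial$ be as in Lemma~\ref{lem:derived}.
By the induction hypothesis, for each $w \in \Gamma'$ there is a measurable set $E_w$ with $g_w = 1_{E_w}$.
Expanding the square gives
\begin{equation}
\label{eqn:strong}
\lim_\beta \int_{E_w} | \omega(w(\beta)) - 1 |^2 \dd\sigma(\omega) = 0.
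\end{equation}
It follows that $E_w \cap E_{w'} \subset E_{w - w'}$ up to a null set.
Also $E_0$ has full measure.
Since $\Gamma'$ is countable, after discarding a null set
\begin{equation*}
H_\omega = \{ w \in \Gamma' : \omega \in E_w \}
\end{equation*}
is a random subgroup of $\Gamma'$.

Fix $v \in \Gamma$.
The VIP group $\partial \Gamma$ has degree at most $d-1$, and it has finite ranks because it is a quotient of $\Gamma$.
By the induction hypothesis, Proposition~\ref{prop:zeroOne} applies to the system $\partial v$ in $\Gamma'$.
So the indicator functions of the sets $E_{D_\alpha v}$ converge weakly to $1_A$ for some measurable $A \subset \Omega$.
Testing against $1_A$ and $1_{\Omega \setminus A}$ yields
\begin{equation}
\label{eqn:split}
\lim_\alpha \sigma(A \setminus E_{D_\alpha v}) = 0, \qquad \lim_\alpha \sigma(E_{D_\alpha v} \setminus A) = 0.
\end{equation}

Let $C$ be a measurable subset of $A$.
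By idempotence
\begin{equation*}
\int_C g_v \dd\sigma = \lim_\alpha \lim_\beta \int_C \omega(v(\alpha)) \, \omega(v(\beta)) \, \omega((D_\alpha v)(\beta)) \dd\sigma(\omega).
\end{equation*}
By \eqref{eqn:strong}, deleting the third factor changes the inner limit by at most $2\sigma(A \setminus E_{D_\alpha v})$.
In view of \eqref{eqn:split} we obtain $\int_C g_v \dd\sigma = \int_C g_v^2 \dd\sigma$.
Thus $g_v \in \{0,1\}$ almost everywhere on $A$.

To treat the complement, put $f_\alpha(\omega) = 1_{\Omega \setminus A}(\omega) \, \omega(v(\alpha))$.
For most $\alpha$ we have
\begin{equation*}
\Big| \lim_\beta \langle f_{\alpha \cup \beta}, f_\beta \rangle \Big| = \bigg| \int_{\Omega \setminus A} \omega(v(\alpha)) \, g_{D_\alpha v}(\omega) \dd\sigma(\omega) \bigg| \le \sigma(E_{D_\alpha v} \setminus A).
\end{equation*}
By \eqref{eqn:split} and Lemma~\ref{lem:vdc}, $g_v = 0$ almost everywhere off $A$.
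\end{proof}

The usual argument turns this into a recurrence statement.

\begin{corollary}
\label{cor:khintchine}
Let $v$ belong to a VIP group in $G$ that has finite ranks.
For every measure preserving action $T$ of $G$ on a probability space $(X,\mathscr{B},\mu)$, every $B \in \mathscr{B}$ and every $\epsilon > 0$, each $\fu$ set contains an $\alpha$ with
\begin{equation*}
\mu(B \cap T^{v(\alpha)} B) > \mu(B)^2 - \epsilon.
\end{equation*}
\end{corollary}
\begin{proof}
Choose $\mathsf{p}$ to contain the given $\fu$ set.
By Theorem~\ref{thm:projection} the weak limit $P$ of the operators induced by $T^{v(\alpha)}$ on $\lp^2(X,\mathscr{B},\mu)$ is an orthogonal projection.
As $P1 = 1$, we get $\lim_\alpha \mu(B \cap T^{v(\alpha)} B) = \| P 1_B \|^2 \ge \langle P1_B, 1 \rangle^2 = \mu(B)^2$.
\end{proof}

Together with the examples in \cite[Section~5.4]{DS}, this shows that the groups called good in \cite[Section~1.5]{DS} are precisely those with finite ranks.

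\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

Most of this section is devoted to the fields that are not number fields.
Write $F_0$ for the prime field of $F$.
Since $F$ is infinite, it fails to be a number field exactly when it is infinite-dimensional over $F_0$.
In that case linear independence of polynomials survives a suitable specialization.

\begin{lemma}
\label{lem:specialize}
Suppose that $F$ is infinite-dimensional over $F_0$.
Let $Z$ be a vector space over $F$, let $Y \subset Z$ be a finite-dimensional $F_0$-subspace, and let $\psi_1,\dots,\psi_s : F^n \to Z$ be polynomials that are linearly independent over $F_0$.
Then there is $x \in F^n$ for which $\psi_1(x),\dots,\psi_s(x)$ are linearly independent over $F_0$ modulo $Y$.
\end{lemma}
\begin{proof}
For $M$ large, the substitution $x = (t,t^M,\dots,t^{M^{n-1}})$ sends the monomials that occur to distinct positive powers of $t$, so we may assume that $n = 1$.
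Let $D$ bound the degrees of the $\psi_i$.
Fix a basis of $Z$ over $F$, and let $C \subset F$ be the finite-dimensional $F_0$-subspace spanned by the coordinates of the coefficients of the $\psi_i$ and the coordinates of the members of $Y$.
If the conclusion fails at $t$, then taking a suitable coordinate of the dependence gives
\begin{equation}
\label{eqn:relation}
c_0 + c_1 t + \cdots + c_D t^D = 0
\end{equation}
for some $c_0,\dots,c_D \in C$ not all zero.
We find a $t$ that satisfies no such relation.

If $F$ is algebraic over $F_0$ then \eqref{eqn:relation} bounds the degree of $t$ over $F_0$ by $D [F_0(C):F_0]$.
But $F_0$ is perfect, so by the primitive element theorem $F$ has elements of arbitrarily large degree.

Otherwise let $\tau \in F$ be transcendental over $F_0$.
The $F_0[\tau]$-submodule of $F$ generated by $C$ is finitely generated and torsion-free, hence free.
Fix a basis of it, and choose $N$ so that all coordinates of members of $C$ have degree less than $N$ in $\tau$.
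For $t = \tau^N$ the coordinates of the terms in \eqref{eqn:relation} involve disjoint sets of powers of $\tau$, so \eqref{eqn:relation} forces every $c_i$ to vanish.
\end{proof}

For a map $\phi$ between abelian groups with $\phi(0) = 0$, and $j \ge 1$, put
\begin{equation*}
\phi_j(y_1,\dots,y_j) = \sum_{\emptyset \ne S \subset \{1,\dots,j\}} (-1)^{j - |S|} \phi(y_S).
\end{equation*}
The map $\phi_j$ is symmetric and vanishes when any argument is zero.
If $\phi_j$ vanishes identically then so does $\phi_{j+1}$.
M\"obius inversion gives
\begin{equation}
\label{eqn:mobius}
\phi(x_\alpha) = \sum_{\emptyset \ne \beta \subset \alpha} \phi_{|\beta|} \big( (x_i)_{i \in \beta} \big)
\end{equation}
for every sequence $x_1,x_2,\dots$ and every $\alpha \in \mathscr{F}$.
The \define{additive degree} of a non-zero polynomial $\phi$ is the largest $d$ for which $\phi_d$ is not identically zero.
It is at most the degree of $\phi$, and it is at least $2$ exactly when $\phi$ is not additive.

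\begin{proposition}
\label{prop:free}
Suppose that $F$ is infinite-dimensional over $F_0$ and that $\phi : F^n \to W$ has additive degree $d$.
There is a sequence $x_1,x_2,\dots$ in $F^n$ such that the vectors $w_\beta = \phi_{|\beta|}((x_i)_{i \in \beta})$, for $\beta \in \mathscr{F}$ with $|\beta| \le d$, are linearly independent over $F_0$.
\end{proposition}
\begin{proof}
Let $Z_j$ be the vector space of all maps $(F^n)^j \to W$, with $Z_0 = W$, and put $Z = Z_0 \oplus \cdots \oplus Z_d$.
For a possibly empty set $\beta \subset \N$ and $j \ge 0$ with $1 \le |\beta| + j \le d$, let
\begin{equation*}
w_{\beta,j} = \phi_{|\beta| + j} \big( (x_i)_{i \in \beta}, \,\cdot\, \big) \in Z_j.
\end{equation*}
We choose the $x_i$ in turn so that, for each $m \ge 0$, the $w_{\beta,j}$ with $\beta \subset \{1,\dots,m\}$ are linearly independent over $F_0$.
For $m = 0$ these vectors are $\phi_1,\dots,\phi_d$, which are non-zero and lie in different summands of $Z$.

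Suppose that $x_1,\dots,x_m$ have been chosen, and let $Y$ be the $F_0$-span of the vectors obtained so far.
The vectors to be added are the values at $x_{m+1}$ of the maps
\begin{equation*}
x \mapsto w_{\beta,j+1}(x,\,\cdot\,) \in Z_j
\end{equation*}
where $\beta \subset \{1,\dots,m\}$, $j \ge 0$ and $|\beta| + j + 1 \le d$.
These are polynomials $F^n \to Z$ vanishing at zero, and they are linearly independent over $F_0$ because the $w_{\beta,j+1}$ are.
Lemma~\ref{lem:specialize} therefore supplies $x_{m+1}$.
Finally, $w_\beta = w_{\beta,0}$.
\end{proof}

We can now prescribe a homomorphism freely on the $w_\beta$, and so make $\phi$ imitate a norm form along an IP set.
The resulting system should be compared with those in \cite[Theorem~A]{Z26} and \cite[Section~5.4]{DS}.

\begin{proposition}
\label{prop:counter}
Suppose that $F$ is infinite-dimensional over $F_0$ and that $\phi : F^n \to W$ has additive degree $d$.
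Let $\ell$ be the characteristic of $F$ if that is positive, and any prime otherwise.
There are a measure preserving action $T$ of $W$ on a probability space $(X,\mathscr{B},\mu)$, a set $B$ of measure $1/\ell$, and an IP set in $F^n$ all of whose members $u$ satisfy
\begin{equation*}
\mu(B \cap T^{\phi(u)} B) = \mu(B)^{d+1}.
\end{equation*}
\end{proposition}
\begin{proof}
Take $x_i$ and $w_\beta$ from Proposition~\ref{prop:free}, and extend the $w_\beta$ to a basis of $W$ over $F_0$.
Let $N : \mathbb{F}_{\ell^d} \to \Z/\ell\Z$ be the norm.
It vanishes only at zero.
Being a product of $d$ additive maps, it satisfies $N_j = 0$ for $j > d$.

Let $\Omega$ be the space of sequences $\omega = (\omega_1,\omega_2,\dots)$ in $\mathbb{F}_{\ell^d}$, with the uniform product measure.
For $\omega \in \Omega$ let $\lambda_\omega : W \to F_0$ be the $F_0$-linear map that sends $w_\beta$ to the representative in $\{0,\dots,\ell-1\}$ of $N_{|\beta|}((\omega_i)_{i \in \beta})$ and sends the other basis vectors to zero.
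Compose it with the natural homomorphism from $F_0$, which is $\Q$ or $\Z/\ell\Z$, to $\R/\ell\Z$.
This gives a homomorphism $\chi_\omega : W \to \R/\ell\Z$, each of whose values depends on only finitely many coordinates of $\omega$.
Applying \eqref{eqn:mobius} to both $\phi$ and $N$ shows that $\chi_\omega(\phi(x_\alpha)) = N(\omega_\alpha)$ for all $\alpha \in \mathscr{F}$.

Let $X = \Omega \times \R/\ell\Z$ with the product probability measure, and put
\begin{equation*}
T^w(\omega,\theta) = (\omega, \theta + \chi_\omega(w)), \qquad B = \Omega \times [0,1).
\end{equation*}
The fibers of $B$ and $T^{\phi(x_\alpha)}B$ over $\omega$ coincide if $\omega_\alpha = 0$ and are disjoint otherwise.
Since $\omega_\alpha$ is uniformly distributed in $\mathbb{F}_{\ell^d}$, the intersection has measure $\ell^{-d-1}$.
\end{proof}

For part (b) over number fields we quote the following result.

\begin{theorem}[{\cite[Theorem~A]{Z24}}]
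\label{thm:zelada}
Let $q \in \Z[t]$ have degree at least $2$ and satisfy $q(0) = 0$.
There are an invertible measure preserving transformation $S$ of a probability space $(Y,\nu)$, a measurable set $A$ and $\epsilon > 0$ such that
$\{ t \in \N : \nu(A \cap S^{q(t)} A) \le \nu(A)^2 - \epsilon \}$
contains an $\ip_r$ set for every $r$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $\phi$ be additive, and suppose that $\fs(x_1,\dots,x_r)$ misses \eqref{eqn:returns}.
Put $B_j = T^{\phi(x_1 + \cdots + x_j)} B$ for $0 \le j \le r$.
Then $\mu(B_i \cap B_j) \le \mu(B)^2 - \epsilon$ whenever $i \ne j$, so
\begin{equation*}
0 \le \Big\| \sum_{j=0}^r \big( 1_{B_j} - \mu(B) \big) \Big\|^2 \le \frac{r+1}{4} - r(r+1)\epsilon.
\end{equation*}
Hence \eqref{eqn:returns} is $\ip^*_r$ for every $r > 1/(4\epsilon)$, and in particular it is $\ip^*$.

Next suppose that $\phi$ is not additive and $F$ is not a number field.
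Proposition~\ref{prop:counter} applies with $d \ge 2$, and taking $\epsilon = \ell^{-2} - \ell^{-3}$ gives a set \eqref{eqn:returns} that is not $\ip^*$.
It is then not $\ip^*_r$ for any $r$.

Lastly suppose that $\phi$ is not additive and $F$ is a number field.
By Example~\ref{ex:polys}, Corollary~\ref{cor:khintchine} applies to $\alpha \mapsto \phi(x_\alpha)$ for every sequence $x_1,x_2,\dots$ in $F^n$.
So every set \eqref{eqn:returns} is $\ip^*$.
It remains to find one that is not $\ip^*_r$ for any $r$.
As $\phi$ has a non-zero homogeneous part of degree at least $2$, we can choose $a \in F^n$ and a $\Q$-linear map $\lambda : W \to \Q$ so that $q(t) = \lambda(\phi(ta))$, for $t \in \Q$, is a polynomial of degree at least $2$.
After scaling $\lambda$ it has integer coefficients.
Take $Y$, $S$, $A$ and $\epsilon$ from Theorem~\ref{thm:zelada}, and let $W$ act on $Y \times [0,1)$ through the suspension flow:
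\begin{equation*}
T^w(y,\theta) = \big( S^{\lfloor \theta + \lambda(w) \rfloor} y, \; \theta + \lambda(w) - \lfloor \theta + \lambda(w) \rfloor \big).
\end{equation*}
With $B = A \times [0,1)$ we have $\mu(B) = \nu(A)$ and $\mu(B \cap T^{\phi(ta)} B) = \nu(A \cap S^{q(t)} A)$ for all $t \in \N$.
Thus the complement of \eqref{eqn:returns} contains an $\ip_r$ set for every $r$.
\end{proof}

\section{Multiplicative structure}
\label{sec:multiplicative}

For $\phi : F \to F$ it is shown in \cite[Section~4]{BR} that \eqref{eqn:returns} meets every multiplicatively central set once a suitable set of zero Banach density is added to it.
The argument there goes through the $\ip^*_r$ property, so by Theorem~\ref{thm:main}(b) it cannot avoid the exceptional set.
Nevertheless that set is unnecessary, over any field.

Regard $(F^\times)^n$ as a group under coordinatewise multiplication.
A subset $C$ of it is \define{piecewise syndetic} if there is a finite set $K \subset (F^\times)^n$ such that $K^{-1}C$ contains a multiplicative translate of every finite subset of $(F^\times)^n$.
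Central sets are piecewise syndetic; see \cite{HS}.

\begin{theorem}
Let $F$ be any countably infinite field.
Every set of the form \eqref{eqn:returns} meets every piecewise syndetic subset of $(F^\times)^n$.
\end{theorem}
\begin{proof}
Let $C$ and $K$ be as above.
Choose $t_1,t_2,\dots$ in $(F^\times)^n$ so that each $u \in (F^\times)^n$ satisfies $t_N u \in K^{-1}C$ for all large $N$.
Write $\phi(u) = \psi_1(u) w_1 + \cdots + \psi_s(u) w_s$, where $w_j \in W$ and the $\psi_j$ are monomials with coefficient $1$.
Put $\psi = (\psi_1,\dots,\psi_s)$ and define $\lambda_N : F^s \to W$ by $\lambda_N(a) = \sum_j a_j \psi_j(t_N) w_j$, so that $\lambda_N(\psi(u)) = \phi(t_N u)$.

Let $\nu_N$ be the image of $\mu$ under the map $x \mapsto (1_B(T^{\lambda_N(a)} x))_{a \in F^s}$ from $X$ to $\{0,1\}^{F^s}$.
It is invariant under the shift action $S$ of $F^s$.
Passing to a subsequence, assume that $\nu_N$ converges weakly to a measure $\nu$.
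The cylinder $A = \{ y : y_0 = 1 \}$ then satisfies $\nu(A) = \mu(B)$ and
\begin{equation}
\label{eqn:dilate}
\nu(A \cap S^{\psi(u)} A) = \lim_{N \to \infty} \mu(B \cap T^{\phi(t_N u)} B)
\end{equation}
for all $u \in F^n$.

By Theorem~\ref{thm:br}, for each $k \in K$ the set
\begin{equation*}
R_k = \{ u \in F^n : \nu(A \cap S^{\psi(ku)} A) > \mu(B)^2 - \epsilon \}
\end{equation*}
is an $\ip^*$ set with a set of zero Banach density deleted.
A finite intersection of $\ip^*$ sets is $\ip^*$, hence syndetic, and so is not covered by finitely many sets of zero Banach density.
The coordinate hyperplanes have zero Banach density, being subgroups of infinite index.
Therefore some $u \in (F^\times)^n$ lies in every $R_k$.
By \eqref{eqn:dilate}, for large $N$ the points $k t_N u$ with $k \in K$ all belong to \eqref{eqn:returns}, and one of them belongs to $C$.
\end{proof}

\end{document}
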